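\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\mG{\mathsf{G}}
\def\mV{\mathsf{V}}
\def\mE{\mathsf{E}}
\def\mv{\mathsf{v}}
\def\mw{\mathsf{w}}
\def\me{\mathsf{e}}
\def\mf{\mathsf{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\f}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{ass}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\title[Eventual positivity from one positive resolvent]{Eventual positivity from one positive resolvent, with applications to bi-Laplacians on graphs and networks}
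\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-A$ generate a bounded analytic semigroup on a Banach lattice. We prove that positivity of $(\omega+A)^{-1}$ for a single $\omega>0$ implies
\[
\|(e^{-tA}f)^-\|\le Ce^{-c\omega t}\|f\|,\qquad f\ge0,\ t\ge 0,
\]
and that $\langle e^{-tA}f,g\rangle$ is strictly positive for large $t$ unless its counterpart for the Yosida approximation is exponentially small. No leading eigenvalue, spectral gap or kernel estimate is assumed. In particular, if a semibounded self-adjoint operator has one positive irreducible resolvent below its spectrum, then $(e^{-tA}f,g)$ is eventually positive for all non-zero $f,g\ge0$. We deduce local eventual positivity for the bi-Laplacian on all non-amenable graphs of bounded degree, on all locally finite Cayley graphs, and on all manifolds with positive bottom of the spectrum. For the Friedrichs bi-Laplacian on an arbitrary network of bounded geometry we show that positivity spreads at linear speed. On finite networks, the time after which this semigroup is Markovian has the order of the diameter, which can be exponentially smaller than the inverse spectral gap.
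\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show that a maximum principle for the stationary equation $\omega u+Au=f$ forces a form of eventual positivity on the parabolic equation
\[
\frac{\partial u}{\partial t}=-Au,
\]
even if $A$ has no eigenvalue at the bottom of its spectrum. Our guiding examples are bi-Laplacians on graphs and networks. Throughout, an operator is called \emph{positive} if it leaves the positive cone invariant.

It is classical that $(e^{-tA})_{t\ge0}$ is positive if and only if $(\omega+A)^{-1}$ is positive for all large $\omega$. Differential operators of order four do not pass this test. Their resolvents are, however, often positive for \emph{small} $\omega$: this is the positivity of Green functions of beams and plates, a subject that goes back to Boggio and is surveyed in~\cite{GGS10}. What is left of this property in the parabolic equation?

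The theory of Daners, Gl\"uck and Kennedy~\cite{DGK16a,DGK16b}, and its local version due to Arora~\cite{Aro22}, give an answer when the spectral bound is a dominant isolated eigenvalue. After rescaling, resolvent and semigroup then converge to the same spectral projection, and positivity is passed on through this projection. Gregorio and Mugnolo used this mechanism to obtain the following result, see~\cite[Section~6]{GM20}.

\begin{theorem}[Gregorio--Mugnolo]\label{thm:GM}
Let $\mathcal L$ be the discrete Laplacian of a finite connected graph, and let $A_F$ be the Friedrichs realization of $\frac{d^4}{dx^4}$ on a finite connected network. Then $e^{-t\mathcal L^2}$ and $e^{-tA_F}$ are Markovian for all sufficiently large $t$.
\end{theorem}

This mechanism has two limitations. Its bounds on the transition time deteriorate as the spectral gap closes, and it says nothing when there is no leading eigenvalue, as is typical on infinite graphs and unbounded domains. In the latter situation, local eventual positivity is known for polyharmonic equations on $\R^d$~\cite{GG08,FGG08,FF19} and for the biharmonic equation on certain cylinders~\cite{DGM23}; the proofs use explicit kernels or the Fourier transform. Polyharmonic semigroups on infinite networks were constructed in~\cite{BGM21}. Gl\"uck~\cite[Section~5]{Glu22} has posed the problem of finding a theory of local eventual positivity that does not require a leading eigenvalue. Our main result provides a general criterion of this kind.

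Recall that a densely defined operator $-A$ generates a bounded analytic semigroup if and only if there are $\vartheta\in(0,\frac\pi2)$ and $N\ge 1$ such that
\begin{equation}\label{eq:sect}
\|\mu(\mu-A)^{-1}\|\le N\qquad\hbox{for all }\mu\ne0\hbox{ with }|\arg\mu|\ge\vartheta.
\end{equation}
We write $A_\omega:=\omega-\omega^2(\omega+A)^{-1}$ for the Yosida approximation. If $(\omega+A)^{-1}$ is positive, then so is $e^{-tA_\omega}$, by the exponential series.

\begin{theorem}\label{thm:main}
Let $-A$ generate a bounded analytic semigroup on a complex Banach lattice $E$, and let $(\omega+A)^{-1}$ be positive for one $\omega>0$. There are $c,C>0$, depending only on $\vartheta$ and $N$, for which the following assertions hold.
\begin{enumerate}[(1)]
\item For all $f\in E_+$ and $t\ge0$,
\[
\|(e^{-tA}f)^-\|\le Ce^{-c\omega t}\|f\|.
\]
\item Let $f\in E_+$ and $g\in E'_+$ have norm at most $1$. If $\omega t\ge C$ and
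\[
p:=\langle e^{-tA_\omega}f,g\rangle\ge e^{-c\omega t},
\]
then $\langle e^{-tA}f,g\rangle>0$ and
\[
\left|\log\frac{\langle e^{-tA}f,g\rangle}{p}\right|\le C\,\frac{\log^2(\omega t/p)}{\omega t}.
\]
\end{enumerate}
In particular, $c$ and $C$ are absolute constants if $A$ is self-adjoint and positive semidefinite on an $L^2$-space.
\end{theorem}

If all resolvents are positive, then letting $\omega\to\infty$ in (1) gives back positivity of the semigroup. For irreducible self-adjoint operators, shifted so that the spectrum begins at $0$, the hypothesis in (2) always holds for large $t$. This yields the following.

\begin{cor}\label{cor:main}
Let $X$ be a $\sigma$-finite measure space and let $A$ be self-adjoint and bounded below on $L^2(X)$. If $(A-\lambda)^{-1}$ is positive and irreducible for one $\lambda<\inf\sigma(A)$, then for all non-zero $f,g\in L^2(X)_+$ there is $t_0$ such that
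\[
(e^{-tA}f,g)>0\qquad\hbox{for all }t\ge t_0.
\]
\end{cor}

For bi-Laplacians we obtain pointwise statements.
\begin{itemize}
\item On every non-amenable connected graph of bounded degree, $e^{-t\mathcal L^2}(\mv,\mw)>0$ for $t\ge t_0(\mv)+C\,d(\mv,\mw)$ (Theorem~\ref{thm:graph}). Local eventual positivity also holds on all locally finite Cayley graphs, and on all manifolds whose Laplacian has positive bottom of the spectrum (Corollary~\ref{cor:trans} and Theorem~\ref{thm:mfd}).
\item On every network of bounded geometry, finite or infinite, the kernel of $e^{-tA_F}$ is positive in a space-time cone, and linear growth in the distance is the true order of the waiting time (Theorem~\ref{thm:net}).
\item The transition time $t_{\max}$ of $(e^{-tA_F})_{t\ge0}$ in Theorem~\ref{thm:GM} satisfies
\[
c\diam\mG-C\le t_{\max}\le C\diam\mG
\]
(Corollary~\ref{cor:diam}). On a binary tree, this is exponentially smaller than the inverse spectral gap.
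\end{itemize}
Our criterion is sufficient but not necessary for local eventual positivity. It does not apply to $\Delta^2$ on $\R^d$, see Remark~\ref{rem:sharp}.

The difficulty in Theorem~\ref{thm:main} is that $e^{-tA}-e^{-tA_\omega}$ in general decays only like $1/t$ in norm, whereas we need information at an exponentially small scale. We show that each positive orbit of a positive analytic semigroup is, as a function of time, exponentially close to a positive combination of polynomials without zeros in a fixed disc. The passage from $e^{-tA_\omega}$ to $e^{-tA}$ is then effected by a differential operator in the time variable, and this operator is positive on all such polynomials. Two classical devices enter: splitting off the common part of two close positive vectors, as in coupling arguments and in proofs of the zero-two law~\cite{OS70}, and the Grace--Walsh--Szeg\H o theorem.

The article is organized as follows. Section~\ref{sec:orbits} carries out the two steps just described. Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and a variant for functions of self-adjoint operators are proved in Section~\ref{sec:abstract}. Section~\ref{sec:graphs} deals with discrete graphs and manifolds, and Section~\ref{sec:net} with networks. Two known results that we need are recalled in the Appendix, Section~\ref{sec:app}.

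\section{Orbits of positive analytic semigroups}\label{sec:orbits}

We write $\D_r:=\{\zeta\in\C:|\zeta|\le r\}$, and we call a function holomorphic on $\D_r$ if it is holomorphic in a neighborhood of this disc. Falling factorials are denoted by $(x)_k:=x(x-1)\cdots(x-k+1)$. In this section we impose the following.

\begin{ass}\label{ass:M}
$E$ is a complex Banach lattice and $M\ge2$.
\begin{enumerate}[(a)]
\item $S(t)=e^{-tL}$ is a positive strongly continuous semigroup on $E$. For each $t>0$, the map $\zeta\mapsto S(t(1+\zeta))$ extends to an operator-valued holomorphic function on $\D_{1/M}$, with norm at most $M$ on that disc.
\item $\chi$ is a scalar holomorphic function on $\D_{1/M}$ that is real on the real axis and satisfies $|\chi(\lambda)|\le M|\lambda|^2$. We set $\varphi(\lambda):=\lambda-\chi(\lambda)$.
\end{enumerate}
\end{ass}

\subsection{Decomposition into zero-free polynomials}

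Let $\mathcal P_{n,r}$ be the set of real polynomials $\pi$ of degree at most $n$ that satisfy $\pi(0)=1$ and have no zero in $\D_r$.

\begin{lemma}\label{lem:decomp}
There is $r_0\in(0,\frac1M)$, depending only on $M$, with the following property. For all $t>0$, all integers $n\ge1$ and all $f\in E_+$ there are finitely many $h_w\in E_+$ and $\pi_w\in\mathcal P_{n,r_0}$ such that
\[
\Big\|S(t(1+\zeta))f-\sum_w\pi_w(\zeta)h_w\Big\|\le e^{-n}\|f\|\qquad\hbox{for all }\zeta\in\D_{r_0}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$, and put
\[
\delta:=(6e^2M)^{-4},\qquad \eta:=\frac{\delta}{4M^2},\qquad r_0:=\frac\eta2,\qquad S_\pm:=S\Big(\frac{t(1\pm\eta)}n\Big).
\]
By Cauchy's estimate, the derivative of $\zeta\mapsto S(\frac tn(1+\zeta))$ has norm at most $2M^2$ on $\D_{1/(2M)}$. Hence $\|S_+-S_-\|\le\delta$.

\emph{Step 1: splitting.} Define three nonlinear maps of $E_+$ into itself by
\[
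J_0h:=S_+h\wedge S_-h,\qquad J_\pm h:=S_\pm h-J_0h.
\]
Then $\|J_0h\|\le M\|h\|$, and $\|J_\pm h\|\le\delta\|h\|$ because $0\le J_\pm h\le|S_+h-S_-h|$. For a word $w\in\{0,+,-\}^n$ let
\[
f_w:=J_{w_n}\cdots J_{w_1}f\in E_+.
\]
Let $l=l(w)$ and $j=j(w)$ be the numbers of letters $+$ and $-$ in $w$, and let $k=k(w):=l+j$. Then
\begin{equation}\label{eq:fw}
\|f_w\|\le M^n\delta^{k}.
\end{equation}

Take a set $I\subset\{1,\ldots,n\}$ with $i$ elements. Starting from $f$, apply $S_+$ at the steps that belong to $I$ and $S_-$ at the other steps. At each step, use linearity and then split each summand according to $S_\pm h=J_0h+J_\pm h$. This shows that $S_+^iS_-^{n-i}f$ is the sum of those $f_w$ whose letters $+$ all lie in $I$ and whose letters $-$ all lie outside $I$. Averaging over all sets $I$ with $i$ elements we obtain
\begin{equation}\label{eq:average}
S_+^iS_-^{n-i}f=\sum_w\frac{(i)_l\,(n-i)_j}{(n)_k}\,f_w,\qquad i=0,\ldots,n.
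\end{equation}

\emph{Step 2: interpolation.} Put $F(\zeta):=S(t(1+\zeta))f$ and
\[
P_w(\zeta):=\frac{(x)_l\,(n-x)_j}{(n)_k},\qquad\hbox{where }x=\frac n2\Big(1+\frac\zeta\eta\Big).
\]
By~\eqref{eq:average}, the polynomial $\Pi:=\sum_wP_wf_w$, which has degree at most $n$, agrees with $F$ at the $n+1$ points $\zeta_i:=\eta(\frac{2i}n-1)$. Hermite's remainder formula reads
\[
F(\zeta)-\Pi(\zeta)=\frac1{2\pi \mathrm i}\int_{|z|=1/M}\ \prod_{i=0}^n\frac{\zeta-\zeta_i}{z-\zeta_i}\ \frac{F(z)}{z-\zeta}\,dz .
\]
For $\zeta\in\D_\eta$ it gives
\[
\|F(\zeta)-\Pi(\zeta)\|\le 2M(4M\eta)^{n+1}\le2\delta^{n+1}\le\tfrac12e^{-n}.
\]

\emph{Step 3: discarding the terms of high degree.} For $\zeta\in\D_\eta$ we have $|x-\frac n2|\le\frac n2$. Each linear factor in the numerator of $P_w$ then has modulus at most $n$, so that $|P_w(\zeta)|\le n^k/(n)_k\le n^n/n!\le e^n$. By~\eqref{eq:fw},
\[
\sum_{k(w)>n/4}|P_w(\zeta)|\,\|f_w\|\le(3eM\delta^{1/4})^n=(2e)^{-n}\le\tfrac12e^{-n}.
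\]
If $k(w)\le n/4$, then the zeros of $P_w$ correspond to real $x$ with $x<\frac n4$ or $x>\frac{3n}4$, so they lie outside $\D_{r_0}$. Moreover $P_w(0)>0$. For these words we take $\pi_w:=P_w/P_w(0)$ and $h_w:=P_w(0)f_w$.
\end{proof}

\subsection{A functional that is positive on zero-free polynomials}

Fix $r\in(0,r_0]$, and note that $\mathcal P_{n,r_0}\subset\mathcal P_{n,r}$. Let $t>0$ and the integer $n\ge1$ satisfy
\begin{equation}\label{eq:beta}
\beta:=\frac{8Mn}{r^2t}\le\frac14.
\end{equation}
Define real numbers $m_k$ by
\[
\exp\big(t\chi(-\xi/t)\big)=\sum_{k\ge0}m_k\frac{\xi^k}{k!}.
\]
For a scalar or vector-valued holomorphic function $H(\zeta)=\sum_kH_k\zeta^k$ on $\D_r$ we set
\[
\Lambda H:=\sum_{k=0}^nm_kH_k .
\]

\begin{lemma}\label{lem:Lambda}
The following assertions hold.
\begin{enumerate}[(1)]
\item $\|\Lambda H\|\le2\max_{\D_r}\|H\|$.
\item $e^{-2\beta n}\le\Lambda\pi\le e^{2\beta n}$ for all $\pi\in\mathcal P_{n,r}$.
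\end{enumerate}
\end{lemma}

\begin{proof}
Write $t\chi(-\xi/t)=\sum_{j\ge1}c_j\xi^{j+1}$. Cauchy's estimate yields $|c_j|\le(M/t)^j$. The numbers $d_{kj}:=(j+1)(k)_j\,c_j$ therefore satisfy, for $k\le n$,
\begin{equation}\label{eq:dkj}
\sum_{j=1}^k|d_{kj}|\Big(\frac2r\Big)^j\le\sum_{j\ge1}\Big(\frac{4Mn}{rt}\Big)^j=\sum_{j\ge1}\Big(\frac{\beta r}2\Big)^j\le\beta r.
\end{equation}

(1) We have $m_0=1$, and differentiating the generating function gives $m_{k+1}=\sum_{j=1}^kd_{kj}m_{k-j}$. By~\eqref{eq:dkj} and induction, $|m_k|\le(r/2)^k$ for $k\le n$. The claim follows from Cauchy's estimate for $H_k$.

(2) We first consider $(1+b\zeta)^n$ with $b\in\D_{1/r}$. The numbers $a_k:=\sum_{i=0}^k\binom kim_ib^i$ have the exponential generating function $\exp(\xi+\sum_jc_j(b\xi)^{j+1})$. Hence $a_0=1$ and
\[
a_{k+1}-a_k=\sum_{j=1}^kd_{kj}\,b^{j+1}a_{k-j}.
\]
We claim that $|a_{k+1}-a_k|\le\beta|a_k|$ for $0\le k<n$. Indeed, if this holds for all smaller indices, then $|a_{k-j}|\le2^j|a_k|$, and~\eqref{eq:dkj} gives the claim for $k$. Since $a_n=\Lambda((1+b\zeta)^n)$, we conclude that
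\begin{equation}\label{eq:diag}
(1-\beta)^n\le\big|\Lambda\big((1+b\zeta)^n\big)\big|\le(1+\beta)^n\qquad\hbox{for all }b\in\D_{1/r}.
\end{equation}

A general $\pi\in\mathcal P_{n,r}$ can be written as $\prod_{i=1}^n(1+b_i\zeta)$ with $b_i\in\D_{1/r}$. The number $\Lambda\pi$ is a symmetric polynomial in $b_1,\ldots,b_n$ that has degree at most one in each variable. By the Grace--Walsh--Szeg\H o theorem (Proposition~\ref{prop:GWS}), $\Lambda\pi=\Lambda((1+b\zeta)^n)$ for some $b\in\D_{1/r}$. Thus $e^{-2\beta n}\le|\Lambda\pi|\le e^{2\beta n}$ by~\eqref{eq:diag}.

Finally, $\pi(s\,\cdot)\in\mathcal P_{n,r}$ for all $s\in[0,1]$. The real continuous function $s\mapsto\Lambda(\pi(s\,\cdot))$ therefore has no zero in $[0,1]$, and it equals $1$ at $s=0$. Hence $\Lambda\pi>0$.
\end{proof}

Let $q$ be the Taylor polynomial of order $n$ of $e^{t\chi}$ at $0$, that is, $q(\lambda)=\sum_{k\le n}m_k(-t\lambda)^k/k!$. We put
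\[
\Theta(\lambda)=\Theta_{n,t}(\lambda):=q(\lambda)e^{-t\lambda},\qquad\Theta(L):=q(L)S(t).
\]
By the definition of $\Lambda$,
\begin{equation}\label{eq:Theta}
\Theta(\lambda)=\Lambda\big(\zeta\mapsto e^{-t(1+\zeta)\lambda}\big),\qquad\Theta(L)=\Lambda\big(\zeta\mapsto S(t(1+\zeta))\big).
\end{equation}
The function $\Theta$ is close to $e^{-t\varphi}$ near the origin and small elsewhere. The dividing scale is
\[
\rho:=e^{-2}\sqrt{\frac n{Mt}} .
\]
We will use repeatedly that $t\rho/n\to\infty$ as $n/t\to0$.

\begin{lemma}\label{lem:Theta}
The following assertions hold.
\begin{enumerate}[(1)]
\item If $|\lambda|\le\rho$ and $\Real\lambda\ge0$, then $|e^{-t\varphi(\lambda)}-\Theta(\lambda)|\le e^{-n}|\lambda|/\rho$.
\item If $\Real\lambda\ge2r|\lambda|$, then $|\Theta(\lambda)|\le2e^{-rt|\lambda|}$ and $|\Theta'(\lambda)|\le3te^{-rt|\lambda|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
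By~\eqref{eq:beta} we have $e^2\rho\le1/M$, and $|t\chi|\le n$ on $\D_{e^2\rho}$. Hence
\[
|e^{t\chi(\lambda)}-q(\lambda)|\le e^n\sum_{k>n}\Big(\frac{|\lambda|}{e^2\rho}\Big)^k\le e^{-n}\frac{|\lambda|}\rho\qquad\hbox{for }|\lambda|\le\rho,
\]
which gives (1). For (2), apply Lemma~\ref{lem:Lambda}.(1) to the first identity in~\eqref{eq:Theta} and to its derivative in $\lambda$.
\end{proof}

\subsection{A comparison principle}

Combining Lemmas~\ref{lem:decomp} and~\ref{lem:Lambda} we arrive at the following.

\begin{prop}\label{prop:compare}
Let $K>0$ and $0<\varepsilon\le r^2/(32M)$. There are $c,C>0$, depending only on $M,r,K,\varepsilon$, with the following property. Let $t\ge C$, and let $T$ be a real bounded operator on $E$ such that
\begin{equation}\label{eq:approx}
\|T-\Theta_{n,t}(L)\|\le Ke^{-n}\qquad\hbox{for all integers }1\le n\le\varepsilon t.
\end{equation}
Let $f\in E_+$ and $g\in E_+'$ have norm at most $1$. Then:
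\begin{enumerate}[(1)]
\item $\|(Tf)^-\|\le Ce^{-ct}$;
\item if $p:=\langle S(t)f,g\rangle\ge e^{-ct}$, then $\langle Tf,g\rangle>0$ and
\[
\left|\log\frac{\langle Tf,g\rangle}p\right|\le C\,\frac{\log^2(t/p)}t.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $1\le n\le\varepsilon t$ condition~\eqref{eq:beta} holds. Take the decomposition of Lemma~\ref{lem:decomp} and put
\[
h:=\sum_wh_w,\qquad\tilde h:=\sum_w(\Lambda\pi_w)h_w.
\]
By Lemma~\ref{lem:Lambda},~\eqref{eq:Theta} and~\eqref{eq:approx},
\[
\|S(t)f-h\|\le e^{-n},\quad\|Tf-\tilde h\|\le(K+2)e^{-n},\quad0\le e^{-2\beta n}h\le\tilde h\le e^{2\beta n}h.
\]
Since $(Tf)^-\le|Tf-\tilde h|$, the choice $n=\lfloor\varepsilon t\rfloor$ proves (1).

For (2) take $c:=\varepsilon/4$ and $n:=\lceil2\log(t/p)\rceil$. Because $e^{-ct}\le p\le M$, we have $1\le n\le\varepsilon t$ if $C$ is large. Moreover $e^{2\beta n}\le e^{n/2}$ and $e^{-n/2}\le p/t$. It follows that
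\[
e^{-2\beta n}\Big(1-\frac{K+3}t\Big)\le\frac{\langle Tf,g\rangle}p\le e^{2\beta n}\Big(1+\frac{K+3}t\Big).
\]
As $2\beta n=16Mn^2/(r^2t)$, this proves (2).
\end{proof}

\section{Positivity results in Banach lattices and in $L^2$}\label{sec:abstract}

To obtain the abstract results it only remains to check~\eqref{eq:approx}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:sect} is unchanged if $A$ is replaced by $A/\omega$, so we may assume $\omega=1$. Since $(1+A)^{-1}$ is real, so is $e^{-tA}$. Put
\[
\Sigma:=\{\mu\ne0:|\arg\mu|<\vartheta\},\qquad\psi(\mu):=\frac\mu{1+\mu},\qquad L:=A_1=\psi(A).
\]
From $1/\psi(\mu)=1+1/\mu$ we see that $\psi(\Sigma)\subset\Sigma$. If $\lambda\notin\Sigma\cup\{0\}$, then $\mu:=\lambda/(1-\lambda)$ therefore lies outside $\Sigma\cup\{0\}$. Moreover $|\mu|\le1/\sin\vartheta$, and
\[
\lambda(\lambda-L)^{-1}=(1+\mu)\,\mu(\mu-A)^{-1}-\mu .
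\]
Thus $L$ satisfies~\eqref{eq:sect} with a constant that depends only on $\vartheta$ and $N$. Consequently, Assumption~\ref{ass:M} holds with $\varphi(\lambda):=\lambda/(1-\lambda)$ and some $M=M(\vartheta,N)$. We fix $r:=\min\{r_0,\frac12\cos\vartheta\}$, so that Lemma~\ref{lem:Theta}.(2) applies on $\overline\Sigma$.

Consider the function
\[
R(\mu):=e^{-t\mu}-\Theta(\psi(\mu))+\Theta(1)\psi(\mu).
\]
It is holomorphic in the right half-plane. In each sector of half-angle less than $\frac\pi2$ it is $O(|\mu|)$ at $0$ and $O(1/|\mu|)$ at infinity. By the functional calculus for sectorial operators~\cite[Chapter~2]{Haa06},
\[
e^{-tA}-\Theta(L)+\Theta(1)L=\frac1{2\pi \mathrm i}\int_{\partial\Sigma}R(\mu)(\mu-A)^{-1}\,d\mu .
\]
Let $\mu\in\partial\Sigma$ and $s:=|\mu|>0$. Then $\frac s{1+s}\le|\psi(\mu)|\le s$, $|1-\psi(\mu)|\le\frac1s$ and $\varphi(\psi(\mu))=\mu$. Lemma~\ref{lem:Theta} yields
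\[
|R(\mu)|\le\begin{cases}
e^{-n}s/\rho+2e^{-rt}s&\hbox{if }s\le\rho,\\
3e^{-rts/3}+2e^{-rt}s&\hbox{if }\rho\le s\le2,\\
e^{-rts}+(3t+2)e^{-rt/2}/s&\hbox{if }s\ge2.
\end{cases}
\]
In the last case we have integrated $\Theta'$ along the segment from $\psi(\mu)$ to $1$, which lies in $\overline\Sigma\cap\{|\lambda|\ge\frac12\}$.

Choose $\varepsilon\le r^2/(32M)$ so small that $1\le n\le\varepsilon t$ implies $rt\rho\ge3n$ and $rt\ge4n$. Integrating the three bounds against $ds/s$, and using~\eqref{eq:sect} and $\|\Theta(1)L\|\le2(1+N)e^{-rt}$, we obtain~\eqref{eq:approx} for $T=e^{-tA}$ with $K=K(\vartheta,N)$. Proposition~\ref{prop:compare} now gives both assertions for $t\ge C$. For $t\le C$, assertion (1) follows from boundedness of the semigroup after enlarging the constant.
\end{proof}

A positive operator $B$ on $L^2(X)$ is \emph{irreducible} if for all non-zero $f,g\ge0$ there is $k\ge0$ with $(B^kf,g)>0$. In this case $e^{tB}$ is \emph{positivity improving} for $t>0$: it maps each non-zero $f\ge0$ to a function that is strictly positive almost everywhere.

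\begin{proof}[Proof of Corollary~\ref{cor:main}]
After a shift we have $\inf\sigma(A)=0$ and $\omega:=-\lambda>0$. Then $\inf\sigma(A_\omega)=0$ and $e^{-tA_\omega}$ is positivity improving. By Proposition~\ref{prop:KLVW}, $(e^{-tA_\omega}f,g)=e^{-o(t)}$. Hence Theorem~\ref{thm:main}.(2) applies, to the normalized $f$ and $g$, for all large $t$.
\end{proof}

For pointwise statements we need a variant. Given $M\ge2$, let $\Phi_M$ be the set of Borel functions $\varphi:[0,\infty)\to[0,\infty]$ that satisfy $\varphi(\lambda)\ge\min\{\lambda,1\}/M$ and that agree on $[0,\frac1M]$ with a function as in Assumption~\ref{ass:M}.(b). We use the convention $e^{-\infty}=0$.

\begin{theorem}\label{thm:phi}
Let $L$ be self-adjoint and positive semidefinite on $L^2(X)$, let $S(t)=e^{-tL}$ be positive, and let $\varphi\in\Phi_M$. Then assertions (1) and (2) of Proposition~\ref{prop:compare} hold for $T=e^{-t\varphi(L)}$ and all $t\ge C$, with constants $c,C$ that depend only on $M$.
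\end{theorem}

\begin{proof}
Assumption~\ref{ass:M}.(a) holds by the spectral theorem. Take $r=r_0$. By Lemma~\ref{lem:Theta}, $|e^{-t\varphi}-\Theta|$ is at most $e^{-n}$ on $[0,\rho]$ and at most $e^{-t\rho/M}+2e^{-rt\rho}$ on $[\rho,\infty)$. For $n\le\varepsilon t$ with $\varepsilon=\varepsilon(M)$ small, the latter bound is at most $3e^{-n}$. So~\eqref{eq:approx} holds with $K=3$.
\end{proof}

Since the constants depend only on $M$, the function $\varphi\in\Phi_M$ is allowed to vary with $t$.

\begin{rem}\label{rem:sharp}
1) Bounded analyticity cannot be replaced by boundedness in Theorem~\ref{thm:main}. Let $-A$ generate the rotations of $\R^3$ about the axis spanned by $(1,1,1)$. As $\omega\to0$, all entries of $\omega(\omega+A)^{-1}$ tend to $\frac13$. However, the semigroup returns periodically to the rotation by $\pi$, whose diagonal entries are $-\frac13$.

2) In Theorem~\ref{thm:phi} it is essential that $\varphi'(0)\ne0$. For $\Delta^2$ on $L^2(\R^d)$, the supremum of $\|(e^{-t\Delta^2}f)^-\|$ over all unit vectors $f\ge0$ is positive, and by scaling it does not depend on $t>0$.
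\end{rem}

\begin{ex}
Let $A$ be a real, symmetric, positive semidefinite matrix with $A\one=0$, and let all entries of $B:=(1+A)^{-1}$ be at least $\delta>0$. Since $B$ is stochastic, all entries of $B^k$, $k\ge1$, are at least $\delta$. Those of $e^{-tA_1}$ are then at least $(1-e^{-t})\delta$. By Theorem~\ref{thm:main}, $e^{-tA}$ is a stochastic matrix for all $t\ge C\log(e/\delta)$, where $C$ is an absolute constant.
\end{ex}

\section{The bi-Laplacian on discrete graphs and on manifolds}\label{sec:graphs}

Let $H$ be self-adjoint and positive semidefinite, and let $(e^{-tH})_{t\ge0}$ be positivity improving. Put $\lambda_0:=\inf\sigma(H)$ and consider $H^2+\tau H$, where
\begin{equation}\label{eq:tau}
\omega:=\tau+2\lambda_0>0.
\end{equation}
This covers every $\tau>0$, and it covers $H^2$ itself if $\lambda_0>0$. With $L:=(H-\lambda_0)/\omega$ we have
\begin{equation}\label{eq:square}
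e^{-t(H^2+\tau H)}=e^{-t(\lambda_0^2+\tau\lambda_0)}\,e^{-s(L+L^2)},\qquad s:=\omega^2t.
\end{equation}

We begin with a connected simple graph $\mG=(\mV,\mE)$, finite or infinite, whose degrees are at most $D$. Let $d$ be its combinatorial distance, and let $H=\mathcal L$ be the discrete Laplacian on $\ell^2(\mV)$,
\[
\mathcal Lf(\mv):=\sum_{\mw\sim\mv}\big(f(\mv)-f(\mw)\big).
\]
Here $\lambda_0>0$ if and only if $\mG$ is non-amenable, that is, has positive isoperimetric constant~\cite{Dod84}.

\begin{theorem}\label{thm:graph}
Assume~\eqref{eq:tau}. There is $C=C(D,\omega)$, and for each $\mv\in\mV$ there is $t_0(\mv)<\infty$, such that
\[
e^{-t(\mathcal L^2+\tau\mathcal L)}(\mv,\mw)>0\qquad\hbox{whenever }t\ge t_0(\mv)+C\,d(\mv,\mw).
\]
In particular, this holds for $e^{-t\mathcal L^2}$ if $\mG$ is non-amenable.
\end{theorem}

\begin{proof}
Let $d:=d(\mv,\mw)$. The matrix $D-\mathcal L$ dominates the adjacency matrix entrywise. Hence
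\[
e^{-\omega dL}(\mv,\mw)\ge e^{-d\mathcal L}(\mv,\mw)\ge e^{-Dd}\frac{d^d}{d!}\ge e^{-Dd}.
\]
Since $e^{-sL}(\mv,\mv)$ is non-increasing in $s$, the semigroup law gives
\[
e^{-sL}(\mv,\mw)\ge e^{-Dd}e^{-sL}(\mv,\mv)\qquad\hbox{for }s\ge\omega d.
\]
Let $c$ be the constant of Theorem~\ref{thm:phi} for $M=2$. By Proposition~\ref{prop:KLVW}, $e^{-sL}(\mv,\mv)\ge e^{-cs/2}$ for all $s$ larger than some $s_0(\mv)$. If also $s\ge(\omega+2D/c)d$, then $e^{-sL}(\mv,\mw)\ge e^{-cs}$. Now use~\eqref{eq:square} and Theorem~\ref{thm:phi} with $\varphi(\lambda)=\lambda+\lambda^2$.
\end{proof}

On vertex-transitive graphs the remaining case $\lambda_0=0$ is elementary; the argument is in the spirit of Avez' ratio limit theorem~\cite{Ave73}.

\begin{cor}\label{cor:trans}
Let $\mG$ be connected, locally finite and vertex-transitive. For all $\mv,\mw\in\mV$ we have $e^{-t\mathcal L^2}(\mv,\mw)>0$ for all large $t$.
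\end{cor}

\begin{proof}
By Theorem~\ref{thm:graph} we may assume $\lambda_0=0$. The spectral measure $\nu$ of $\delta_\mv$ for $\mathcal L$ does not depend on $\mv$, so its support contains $0$. The vectors $u_\mv:=e^{-t\mathcal L^2/2}\delta_\mv$ all have the same norm, and
\[
\sum_{\mw\sim\mv}\|u_\mv-u_\mw\|^2=2\int\lambda e^{-t\lambda^2}d\nu=o\Big(\int e^{-t\lambda^2}d\nu\Big)=o(\|u_\mv\|^2)\quad\hbox{as }t\to\infty.
\]
Thus $\|u_\mv-u_\mw\|=o(\|u_\mv\|)$ for all fixed $\mv,\mw$, and $e^{-t\mathcal L^2}(\mv,\mw)=(u_\mv,u_\mw)$ is eventually positive.
\end{proof}

Let now $X$ be any connected Riemannian manifold, not necessarily complete, and let $H$ be the Friedrichs extension of $-\Delta$ on $C_c^\infty(X)$. If $X$ is a domain in $\R^d$, then $H$ is the Dirichlet Laplacian and $H^2$ is the bi-Laplacian with hinged conditions.

\begin{theorem}\label{thm:mfd}
Assume~\eqref{eq:tau}. For every non-zero $f\in L^2(X)_+$ and every compact $K\subset X$, the function $e^{-t(H^2+\tau H)}f$ is strictly positive on $K$ for all large $t$.
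\end{theorem}

\begin{proof}
Let $g_y$ be the integral kernel of $e^{-L}$ with one variable fixed at $y$. The heat kernel is continuous and strictly positive. Hence $\|g_y\|^2=e^{-2L}(y,y)$ is bounded on $K$, and there is a non-zero $g\in L^2(X)_+$ with $g_y\ge g$ for all $y\in K$. For $s\ge2$,
\[
\big(e^{-s(L+L^2)}f\big)(y)=\big(e^{-(s-1)\varphi(L)}f,g_y\big),\qquad\varphi(\lambda):=\lambda+\frac s{s-1}\lambda^2,
\]
and $\varphi\in\Phi_2$. By Proposition~\ref{prop:KLVW}, $(e^{-(s-1)L}f,g_y)\ge(e^{-(s-1)L}f,g)=e^{-o(s)}$. So Theorem~\ref{thm:phi} applies for large $s$, uniformly in $y\in K$.
\end{proof}

\begin{ex}
The fourth-order operator need not commute with the Laplacian. Let $\lambda_0>0$, let $a$ be a measurable function lying between two positive constants, and let $A$ be associated with the form $\int_Xa|Hu|^2$ on $D(H)$. Then $A^{-1}=H^{-1}a^{-1}H^{-1}$ is bounded and positivity improving, so Corollary~\ref{cor:main} applies to $A$.
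\end{ex}

\section{Bi-Laplacians on networks: Positivity and Markovianity}\label{sec:net}

We now turn to networks, under the following standing hypothesis.

\begin{ass}
$\mG=(\mV,\mE)$ is a connected simple graph with at least one edge, finite or infinite, whose degrees are at most $D$. The network $\mathcal G$ is obtained by identifying each edge $\me$ with a closed interval of length $\ell_\me\in[\ell,1]$, where $\ell>0$.
\end{ass}

The upper bound $1$ is a normalization. Unless stated otherwise, constants in this section depend only on $D$ and $\ell$. We write $d(\me,\mf)$ for the smallest combinatorial distance between an endpoint of $\me$ and an endpoint of $\mf$.

Following~\cite[Section~4]{GM20}, the \emph{Friedrichs bi-Laplacian} $A_F$ is the operator on $L^2(\mathcal G)$ associated with the form $\f(u,v):=\int_{\mathcal G}u''\overline{v''}$ on
\[
D(\f):=\Big\{u\in C(\mathcal G)\cap\bigoplus_{\me\in\mE}H^2(0,\ell_\me):u_\me'(0)=u_\me'(\ell_\me)=0\hbox{ for all }\me\Big\}.
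\]
It acts as $\frac{d^4}{dx^4}$ on each edge. The vertex conditions are continuity, vanishing first derivatives, and the Kirchhoff condition on the third normal derivatives. Integration by parts and the Sobolev inequality give, for $u\in D(\f)$,
\begin{equation}\label{eq:sob}
\|u'\|^2\le\|u\|\,\|u''\|,\qquad\sum_{\me\in\mE}\|u_\me\|_\infty^2\le C\big(\|u\|^2+\|u''\|^2\big).
\end{equation}
In particular, $\f$ is closed. For each $y\in\mathcal G$ there is a real function $G_y$ with
\[
\big((1+A_F)^{-1}f\big)(y)=(f,G_y),\qquad\|G_y\|\le C,
\]
and $e^{-tA_F}$ has the continuous kernel
\begin{equation}\label{eq:kernel}
k(t,x,y)=\big((1+A_F)^2e^{-tA_F}G_x,G_y\big).
\end{equation}

\subsection{Positivity of the resolvent}

\begin{prop}\label{prop:res}
The operator $(1+A_F)^{-1}$ is positivity improving. More precisely, there is $\alpha\in(0,1)$ such that
\[
G_y\ge\alpha^{1+d(\me,\mf)}\one_\me\qquad\hbox{for all }\me,\mf\in\mE\hbox{ and }y\in\mf.
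\]
\end{prop}

\begin{proof}
\emph{Step 1: one interval.} For $s\in[0,1]$ let $\Gamma_s$ denote the Green function, and also the Green operator, of $\frac{d^4}{dx^4}+s$ on $[0,1]$ with clamped ends. It is symmetric, and
\[
\Gamma_0(x,y)=\tfrac16x^2(1-y)^2\big(2y(1-x)+y-x\big)\qquad\hbox{for }x\le y.
\]
With $\theta(x):=x^2(1-x)^2$ this gives
\[
\tfrac13\theta(x)\theta(y)\le\Gamma_0(x,y)\le\tfrac12\min\{\theta(x),\theta(y)\}\le\tfrac1{32}.
\]
For $j\ge2$ the kernel of $\Gamma_0^j$ is thus at most $\frac14\,32^{2-j}\theta(x)\theta(y)$. The Neumann series shows that $\Gamma_s(x,y)\ge(\frac13-\frac8{31})\theta(x)\theta(y)\ge0$. The resolvent identity then gives $\Gamma_s\le\Gamma_0$.

Let $h(x):=(1-x)^2(1+2x)$, so that $h(1-x)=1-h(x)$. The function $\gamma:=h-s\Gamma_sh$ solves $\gamma''''+s\gamma=0$ with $\gamma(0)=1$ and $\gamma(1)=\gamma'(0)=\gamma'(1)=0$. Since $0\le\Gamma_sh\le\Gamma_0\one=\theta/24\le h/24$, we have
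\begin{equation}\label{eq:gamma}
\tfrac12h\le\gamma\le h.
\end{equation}
Put $\tilde\gamma(x):=\gamma(1-x)$. With respect to the form $\int_0^1(u''v''+suv)$, the function $\gamma$ is orthogonal to $H^2_0(0,1)$. This space contains $\gamma-h$ and $\tilde\gamma-(1-h)$. As $\int_0^1\gamma''h''=\int_0^1(h'')^2=12$, we find
\begin{align*}
a(s)&:=\int_0^1\big((\gamma'')^2+s\gamma^2\big)=12+s\int_0^1\gamma h,\\
b(s)&:=-\int_0^1\big(\gamma''\tilde\gamma''+s\gamma\tilde\gamma\big)=12-s\int_0^1\gamma(1-h).
\end{align*}
Hence $11\le b(s)<a(s)\le13$ for $s\in(0,1]$.

\emph{Step 2: the network.} Let $f\ge0$ and $u:=(1+A_F)^{-1}f$. Rescaling an edge $\me$ to unit length leads to Step~1 with $s=\ell_\me^4$. For $\mv\in\mV$ let $\gamma_\mv\in D(\f)$ be the rescaled copy of $\gamma$, starting at $\mv$, on each edge incident with $\mv$, and let it be $0$ elsewhere. On an edge $\me=\mv\mw$, the function $u-u(\mv)\gamma_\mv-u(\mw)\gamma_\mw$ solves the clamped problem with right-hand side $f$. By Step~1,
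\begin{equation}\label{eq:edge}
u\ge u(\mv)\gamma_\mv+u(\mw)\gamma_\mw\quad\hbox{and}\quad\gamma_\mv+\gamma_\mw\ge\tfrac12\qquad\hbox{on }\me.
\end{equation}
Testing the equation for $u$ with $\gamma_\mv$ gives
\begin{equation}\label{eq:vertex}
\sum_{\me=\mv\mw}\ell_\me^{-3}\big(a(\ell_\me^4)u(\mv)-b(\ell_\me^4)u(\mw)\big)=(f,\gamma_\mv)\ge0,
\end{equation}
where the sum runs over the edges incident with $\mv$.

By~\eqref{eq:sob} the vertex values of $u$ are square summable. If one of them were negative, they would have a negative minimum, and~\eqref{eq:vertex} would fail at a vertex where it is attained, because $0<b<a$. So all vertex values are non-negative. Now~\eqref{eq:vertex} yields
\[
u(\mv)\ge c\,u(\mw)\quad\hbox{for }\mw\sim\mv,\qquad u(\mv)\ge c\,(f,\gamma_\mv).
\]
By the second inequality and~\eqref{eq:edge}, $u\ge\frac c2\int_\me f$ at one endpoint of any given edge $\me$. We propagate this bound along a path by the first inequality, and apply~\eqref{eq:edge} on $\mf$. This gives $u\ge\alpha^{1+d(\me,\mf)}\int_\me f$ on $\mf$.
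\end{proof}

\subsection{The speed at which positivity spreads}

For $\me,\mf\in\mE$ we define the waiting time
\[
t_*(\me,\mf):=\inf\{T\ge0:k(t,x,y)\ge0\hbox{ for all }t>T,\ x\in\me,\ y\in\mf\}.
\]

\begin{theorem}\label{thm:net}
There are $c,C>0$, depending only on $D$ and $\ell$, for which the following assertions hold.
\begin{enumerate}[(1)]
\item For each $\me\in\mE$ there is $t_0(\me)<\infty$ such that
\[
k(t,x,y)>0\qquad\hbox{whenever }x\in\me,\ y\in\mf,\ t\ge t_0(\me)+C\,d(\me,\mf).
\]
If $\mG$ is finite, one can take $t_0(\me)=C(1+\log|\mE|)$.
\item $t_*(\me,\mf)\ge c\,d(\me,\mf)-C$ for all $\me,\mf\in\mE$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $d:=d(\me,\mf)$.

(1) Put
\[
\lambda_0:=\inf\sigma(A_F),\qquad L:=1-(1+\lambda_0)(1+A_F)^{-1},\qquad s:=(1+\lambda_0)t\ge t.
\]
Then $0\in\sigma(L)\subset[0,1]$, and $e^{-sL}$ is positivity improving by Proposition~\ref{prop:res}. For $s\ge4$ let
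\[
\varphi(\lambda):=\frac1{s-2}\Big(\frac{s\lambda}{1-\lambda}+2\log(1-\lambda)\Big)=\sum_{j\ge1}\frac{s-2/j}{s-2}\,\lambda^j\qquad\hbox{for }0\le\lambda<1,
\]
and $\varphi(\lambda):=\infty$ for $\lambda\ge1$. The first coefficient of this series is $1$ and the others lie in $[1,2]$, so $\varphi\in\Phi_4$. By~\eqref{eq:kernel},
\[
k(t,x,y)=(1+\lambda_0)^2e^{-\lambda_0t}\big(e^{-(s-2)\varphi(L)}G_x,G_y\big).
\]
On the other hand, Proposition~\ref{prop:res} gives
\[
\big(e^{-(s-2)L}G_x,G_y\big)\ge\alpha^{2+d}\big(e^{-sL}\one_\me,\one_\me\big).
\]
Since $\|G_x\|,\|G_y\|\le C$, Theorem~\ref{thm:phi} shows that, for suitable constants, $k(t,x,y)>0$ as soon as
\[
s\ge C(1+d)\qquad\hbox{and}\qquad\big(e^{-sL}\one_\me,\one_\me\big)\ge e^{-cs}.
\]
The second condition does not involve $\mf$, and it holds for all large $s$ by Proposition~\ref{prop:KLVW}. If $\mG$ is finite, then $L\one=0$. In this case $(e^{-sL}\one_\me,\one_\me)\ge\ell^2/|\mE|$, and the second condition holds for $s\ge C(1+\log|\mE|)$.

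(2) Let $T:=t_*(\me,\mf)$, which is finite by (1), and let $u(t):=e^{-tA_F}\one_\me$. Define $\phi(x):=\sin^4(\pi x/\ell_\mf)$ on $\mf$ and $\phi:=0$ elsewhere. We study $m(t):=(u(t),\phi)$, which satisfies $|m(t)|\le1$.

\emph{Step 1: $m$ is small up to time $T$.} We use Davies' method of exponential weights, cf.~\cite{Dav95}. At a vertex $\mv$ let $\psi(\mv)$ be the minimum of $d$ and the combinatorial distance from $\mv$ to the endpoints of $\me$. Extend $\psi$ to each edge as the cubic polynomial whose derivative vanishes at both ends. Then $\psi$ is bounded, $|\psi'|+|\psi''|\le C$, $\psi=0$ on $\me$, and $\psi=d$ on $\mf$.

For $\kappa>0$, multiplication by $e^{\pm\kappa\psi}$ leaves $D(\f)$ invariant. For $t>0$ the function $z:=e^{\kappa\psi}u(t)$ satisfies
\[
-\frac12\frac d{dt}\|z\|^2=\f(e^{-\kappa\psi}z,e^{\kappa\psi}z)=\|z''+\kappa^2(\psi')^2z\|^2-\kappa^2\|2\psi'z'+\psi''z\|^2.
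\]
By the first inequality in~\eqref{eq:sob} and Young's inequality, the right-hand side is at least $-C_\kappa\|z\|^2$, where $C_\kappa>0$ depends only on $\kappa$ and $\ell$. Therefore
\[
|m(t)|\le Y:=e^{-\kappa d+C_\kappa T}\qquad\hbox{for }0\le t\le T.
\]

\emph{Step 2: positivity limits the growth of $m$ after time $T$.} The function $\phi$ and its first three derivatives vanish at the ends of $\mf$. Hence $\phi\in D(A_F)$, and on $\mf$
\[
A_F\phi=\Big(\frac\pi{\ell_\mf}\Big)^4\Big(24\big(1-5\sin^2(\pi x/\ell_\mf)\big)^2-344\,\phi\Big)\ge-\sigma\phi,\qquad\sigma:=344\Big(\frac\pi\ell\Big)^4.
\]
For $t>T$ we have $u(t)\ge0$ on $\mf$, so that $m'(t)=-(u(t),A_F\phi)\le\sigma m(t)$. Together with Step~1 this gives, for all $t\ge0$,
\[
m(t)\le\min\{1,Ye^{\sigma t}\}\le Y^{1/(2\sigma)}e^{t/2}.
\]

\emph{Step 3: conclusion.} By Proposition~\ref{prop:res},
\[
\tfrac38\ell^2\alpha^{1+d}\le\big((1+A_F)^{-1}\one_\me,\phi\big)=\int_0^\infty e^{-t}m(t)\,dt\le2Y^{1/(2\sigma)}.
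\]
Thus $Y\ge e^{-C_1(1+d)}$, where $C_1$ does not depend on $\kappa$. Choosing $\kappa:=C_1+1$ we obtain $C_\kappa T\ge d-C_1$.
\end{proof}

\subsection{The transition time on finite networks}

For finite $\mG$ let $t_{\max}$ be the infimum of all $T\ge0$ such that $e^{-tA_F}$ is Markovian for every $t>T$.

\begin{cor}\label{cor:diam}
If $\mG$ is finite, then
\[
c\diam\mG-C\le t_{\max}\le C\diam\mG,
\]
where $c,C>0$ depend only on $D$ and $\ell$.
\end{cor}

\begin{proof}
Since $e^{-tA_F}\one=\one$, this operator is Markovian if and only if it is positive. Hence $t_{\max}=\max_{\me,\mf}t_*(\me,\mf)$. Now apply Theorem~\ref{thm:net}, observing that $|\mE|\le(D+1)^{1+\diam\mG}$ and that $\max_{\me,\mf}d(\me,\mf)$ lies between $\diam\mG-2$ and $\diam\mG$.
\end{proof}

\begin{ex}
Let $\mG$ be the complete binary tree of depth $n\ge2$, with edges of length $1$. Let $u$ be $0$ at the root, $+1$ and $-1$ on the subtrees of its two children, and cubic with vanishing end derivatives on the two remaining edges. Then $u\perp\one$, $\f(u,u)=24$ and $\|u\|^2\ge2^n$. The spectral gap of $A_F$ is therefore at most $24\cdot2^{-n}$, whereas $t_{\max}\le Cn$. At the time when the semigroup becomes Markovian for good, its distance in operator norm from the equilibrium projection is still $1-O(n2^{-n})$.
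\end{ex}

\begin{rem}
The threshold $e^{-ct}$ in Theorem~\ref{thm:phi} has the correct order. Suppose that the positivity assertion held for every $c>0$, with $C$ allowed to depend on $c$. The proof of Theorem~\ref{thm:net}.(1) would then give $t_{\max}=o(\diam\mG)$, contrary to Corollary~\ref{cor:diam}. We have made no attempt to optimize the numerical values of the constants.
\end{rem}

\section{Appendix}\label{sec:app}

We record the two known results used above. The first is the Grace--Walsh--Szeg\H o coincidence theorem for a disc, see~\cite[Section~3.4]{RS02}.

\begin{prop}\label{prop:GWS}
Let $\Psi$ be a symmetric complex polynomial in $n$ variables that has degree at most one in each variable. If $b_1,\ldots,b_n$ lie in a closed disc, then this disc contains a point $b$ with $\Psi(b_1,\ldots,b_n)=\Psi(b,\ldots,b)$.
\end{prop}

The second can be found in~\cite{KLVW15}. We include a short proof.

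\begin{prop}\label{prop:KLVW}
Let $X$ be a $\sigma$-finite measure space. Let $L$ be self-adjoint on $L^2(X)$ with $\inf\sigma(L)=0$, and let $e^{-tL}$ be positivity improving for $t>0$. Then
\[
\lim_{t\to\infty}\frac1t\log(e^{-tL}f,g)=0\qquad\hbox{for all non-zero }f,g\in L^2(X)_+.
\]
\end{prop}

\begin{proof}
The function $h:=f\wedge e^{-L}g$ is non-zero, and
\[
\|f\|\,\|g\|\ge(e^{-(t+1)L}f,g)\ge(e^{-tL}h,h).
\]
So it suffices to show that $0$ lies in the support of the spectral measure of $h$. Suppose that this support is contained in $[\varepsilon,\infty)$ for some $\varepsilon>0$. Every $v$ such that $|v|$ is bounded by a multiple of $e^{-L}h$ then satisfies $\|e^{-tL}v\|=O(e^{-\varepsilon t})$, and hence lies in the spectral subspace of $[\varepsilon,\infty)$. Such $v$ are dense, because $e^{-L}h>0$ almost everywhere. This contradicts $0\in\sigma(L)$.
\end{proof}

\end{document}
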